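\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{claimpf}
  {\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\Hom}[1]{\textsc{Hom}-$#1$}
\newcommand{\GHom}[1]{$\Gamma$-\textsc{Hom}-$#1$}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sw}{sw}

\begin{document}

\title{A short proof of the dichotomy theorem for $\Gamma$-switchable
$H$-colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a transitive group of permutations of $m$ edge colours.
Brewster, Kidner and MacGillivray determined, for every fixed
$m$-edge-coloured graph $H$, the complexity of deciding whether an input
can be switched by elements of $\Gamma$ so that it has a homomorphism to
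$H$. Their proof rests on the Hell--Ne\v{s}et\v{r}il theorem and on the
algebraic dichotomy theorem of Barto, Kozik and Niven for smooth digraphs.
We give a short proof of the full result in which the second theorem is
replaced by an elementary argument about a shortest path.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given graphs $G$ and $H$, a \emph{homomorphism} $G\to H$ is a function from
$V(G)$ to $V(H)$ that sends edges to edges. Each fixed graph $H$ gives a
decision problem, which for $H=K_n$ is $n$-colourability.

\begin{quote}
\Hom{H}\\
\textbf{Instance:} A graph $G$.\\
\textbf{Question:} Does $G\to H$ hold?
\end{quote}

\begin{theorem}[Hell and Ne\v{s}et\v{r}il~\cite{HN}]\label{thm:HN}
If $H$ is a finite loop-free graph that is not bipartite, then \Hom{H} is
NP-complete.
\end{theorem}

For bipartite $H$ the problem is easy. Brewster, Kidner and
MacGillivray~\cite{BKM} extended this dichotomy to edge-coloured graphs
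whose colours may be switched by a transitive group. We derive their
theorem directly from Theorem~\ref{thm:HN}. That theorem is the one-colour
case of theirs, and it is the only result we use without proof.

\subsection{Preliminaries}

Graphs are finite and have at least one vertex. They are simple unless we
call them \emph{reflexive}, in which case every vertex carries a loop. The
distance between vertices in different components is $\infty$.

In an \emph{$m$-edge-coloured graph}, every edge has one colour from
$\{1,\dots,m\}$, and homomorphisms between such graphs must preserve
colours. We write $K_2^i$ for a single edge of colour $i$. An
\emph{$m$-switching group} is a transitive subgroup $\Gamma$ of $S_m$. For
a vertex $v$ and $\pi\in\Gamma$, the \emph{switch} $(v,\pi)$ replaces the
colour $i$ of each edge at $v$ by $\pi(i)$. We write $G\to_\Gamma H$ if
some sequence of switches turns $G$ into a graph with a homomorphism to
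$H$. If both $G\to_\Gamma H$ and $H\to_\Gamma G$, then $G$ and $H$ are
\emph{$\Gamma$-homomorphically equivalent}.

\subsection{Switching homomorphisms and smooth digraphs}

Switching can be removed from a homomorphism problem by enlarging the
target to its \emph{switch graph}. This idea was developed
in~\cite{KM,BG,LMW}. For non-Abelian groups one also needs the fact that
four switches forming a commutator affect just one edge~\cite{DMT,BKM}.
The polynomial cases of the dichotomy were settled in~\cite{BKM2}.

The difficult targets are the bipartite ones that cannot be switched to a
single colour. For two colours, Brewster, Foucaud, Hell and
Naserasr~\cite{BFHN} apply an indicator construction to the switch graph,
obtain an undirected graph, and invoke Theorem~\ref{thm:HN}. Their
indicator is symmetric because switching is an involution. For general
groups, the indicator used in~\cite{BKM} produces a digraph. The proof
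there shows that this digraph is smooth, constructs directed cycles of
coprime lengths in it, and appeals to the theorem of Barto, Kozik and
Niven~\cite{BKN}, whose proof uses universal algebra.

We obtain an undirected graph for every group. To do so we work with the
edges of the switch graph in place of its vertices, and we replace the
involution by a group element that is as close as possible to a half-turn.
The graph that we put on the edges is the familiar graph of homomorphisms
from $K_2$; Meyer and Opr\v{s}al~\cite{MO} use the corresponding complex
in their proof of Theorem~\ref{thm:HN}. The device of using walks just too
short to create a loop goes back to~\cite{HN}. General methods for passing
from strongly connected digraphs to undirected graphs were given by
Ol\v{s}\'ak~\cite{Ol}, but we do not need them.

\subsection{Main Result and Organization}

Fix an $m$-switching group $\Gamma$ and an $m$-edge-coloured graph $H$.

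\begin{quote}
\GHom{H}\\
\textbf{Instance:} An $m$-edge-coloured graph $G$.\\
\textbf{Question:} Does $G\to_\Gamma H$ hold?
\end{quote}

\begin{theorem}[Brewster, Kidner and MacGillivray~\cite{BKM}]
\label{thm:main}
The problem \GHom{H} is solvable in polynomial time when $H$ is
$\Gamma$-homomorphically equivalent to $K_1$ or to some $K_2^i$. For every
other $H$ it is NP-complete.
\end{theorem}

Section~\ref{sec:abelian} proves the dichotomy for graphs whose edges are
weighted by an Abelian group. The new steps are Lemma~\ref{lem:halfturn}
and Case~2 of Theorem~\ref{thm:abelian}. Section~\ref{sec:group} converts
colours into weights for an arbitrary $\Gamma$. That conversion, the
polynomial algorithm and Case~1 are condensed forms of arguments
in~\cite{BKM}, and we prove them in full.

\section{A dichotomy for Abelian weights}\label{sec:abelian}

Let $A$ be a finite Abelian group, written additively. In an
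\emph{$A$-weighted graph} each edge $uv$ has a weight $w(uv)\in A$, and
homomorphisms must preserve weights. A \emph{zero edge} is an edge of
weight $0$, and $K_2^0$ is the graph consisting of one zero edge. We write
$G\to_A H$ if there are a homomorphism $f$ of the underlying graphs and a
function $s:V(G)\to A$ such that
\begin{equation}\label{eq:hom}
w(uv)=w(f(u)f(v))+s(u)+s(v)\qquad\text{for all } uv\in E(G).
\end{equation}
The relation $\to_A$ is transitive, since $(f,s)$ followed by $(f',s')$
gives $(f'\circ f,\;s+s'\circ f)$.

The \emph{switch graph} $\sw(H)$ has vertex set $V(H)\times A$. Its
vertices $(u,a)$ and $(v,b)$ are adjacent when $uv\in E(H)$, and the edge
between them has weight $w(uv)+a+b$. Condition~\eqref{eq:hom} says that
$v\mapsto(f(v),s(v))$ preserves weights, so
\[
G\to_A H\quad\text{if and only if}\quad G\to\sw(H).
\]
For a vertex $x=(u,c)$ of $\sw(H)$, put $x+a=(u,c+a)$. If $xy$ is an edge,
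then so is $(x+a)(y+b)$, and
\begin{equation}\label{eq:shift}
w\bigl((x+a)(y+b)\bigr)=w(xy)+a+b.
\end{equation}

The following lemma supplies the graph to which we shall apply
Theorem~\ref{thm:HN} in the difficult case.

\begin{lemma}\label{lem:halfturn}
Let $A$ act on a reflexive graph $Q$ by automorphisms $z\mapsto z+a$. Let
$k$ be the least value of $\dist(z,z+a)$ over all $z\in V(Q)$ and all
$a\neq0$, and suppose that $3\le k<\infty$. Then there is $t\in A$ for
which the graph $Q^*$ on $V(Q)$, in which $z$ and $z'$ are adjacent when
\[
\dist(z+t,z')\le k-1\quad\text{and}\quad\dist(z'+t,z)\le k-1,
\]
is loop-free and not bipartite. (All distances are taken in $Q$.)
\end{lemma}

\begin{proof}
Choose $g\neq0$ and a path $z_0,z_1,\dots,z_k=z_0+g$ in $Q$. Extend the
path to a walk indexed by all integers by the rule $z_{i+k}=z_i+g$. Then
$\dist(z_i,z_j)\le|i-j|$ for all $i$ and $j$. Let $d\geq2$ be the order of
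$g$, and put $\ell=\lfloor d/2\rfloor$ and $t=\ell g$. Thus $t\neq0$, and
$2t$ is $0$ or $-g$. Since $t\neq0$, the minimality of $k$ shows that
$Q^*$ has no loop.

For every $i$ and for $j\in\{1,2\}$, the vertex $z_i$ is adjacent in $Q^*$
to $z'=z_{i+j}+t$. Indeed,
\[
\dist(z_i+t,z')=\dist(z_i,z_{i+j})\le2\le k-1,
\]
while $z'+t$ is $z_{i+j}$ or $z_{i+j-k}$, so that
\[
\dist(z'+t,z_i)\le\max\{j,k-j\}\le k-1.
\]
Hence $z_i$ and $z_{i+1}$ have the common neighbour $z_{i+2}+t$ in $Q^*$.
It follows that $Q^*$ has a walk of even length from $z_0$ to
$z_{\ell k+1}=z_1+t$. The last vertex is adjacent to $z_0$, so $Q^*$ has a
closed walk of odd length.
\end{proof}

\begin{theorem}\label{thm:abelian}
Fix an $A$-weighted graph $H$. The problem of deciding whether an
$A$-weighted graph $G$ satisfies $G\to_A H$ is solvable in polynomial time
if $H\to_A K_2^0$, and is NP-complete otherwise.
\end{theorem}

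\begin{proof}
Let $S=\sw(H)$. The problem asks whether $G\to S$, so it is in NP.

Suppose that $H\to_A K_2^0$. If $H$ has no edges, then the yes-instances
are the graphs with no edges. If $H$ has an edge $e$, then $K_2^0\to_A H$:
map onto $e$, and let $s$ be $-w(e)$ at one end and $0$ at the other. In
this case $G\to_A H$ if and only if $G\to\sw(K_2^0)$. Every vertex of
$\sw(K_2^0)$ lies on exactly one edge of each weight, so on a component of
$G$ the image of one vertex forces all other images. We try the $2|A|$
possibilities on each component.

Now suppose that $H\not\to_A K_2^0$. Let $T$ consist of a spanning tree of
each component of $H$. Working outwards from a root of each tree, choose
$s:V(H)\to A$ so that
\[
w(uv)+s(u)+s(v)=0
\]
for all $uv\in E(T)$. Some edge outside $T$ either closes an odd cycle
with $T$ or violates this equation, for otherwise a $2$-colouring of $H$
and the function $-s$ would show that $H\to_A K_2^0$. Lift the cycle closed
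by that edge to $S$ by $v\mapsto(v,s(v))$. We obtain a cycle
$x_0,x_1,\dots,x_{n-1}$ in which $x_{n-1}x_0$ has some weight $c$, all
other edges are zero edges, and either $n$ is odd or $c\neq0$.

\medskip\noindent
\emph{Case 1: $n$ is odd.}
Replace $x_i$ by $x_i+c$ for every odd $i$. By~\eqref{eq:shift}, all edges
of the new cycle have weight $c$. So the loop-free graph $S_c$ formed by
the edges of weight $c$ in $S$ is not bipartite, and \Hom{S_c} is
NP-complete by Theorem~\ref{thm:HN}. Giving every edge of an input the
weight $c$ reduces \Hom{S_c} to our problem.

\medskip\noindent
\emph{Case 2: $n$ is even and $c\neq0$.}
A \emph{dart} is an ordered pair $(x,y)$ such that $xy$ is a zero edge of
$S$. Let $Q$ be the graph on the darts in which $(x,y)$ and $(x',y')$ are
adjacent when $xy'$ and $x'y$ are both zero edges. Darts that agree in a
coordinate are adjacent; in particular, $Q$ is reflexive.
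By~\eqref{eq:shift}, the rule
\[
(x,y)+a=(x+a,\;y-a)
\]
defines an action of $A$ on $Q$ by automorphisms. Define $k$ as in
Lemma~\ref{lem:halfturn}.

\begin{claim}
We have $3\le k<\infty$.
\end{claim}

\begin{claimpf}
If $(x,y)$ and $(x,y)+a$ are at distance at most $2$, then they have a
common neighbour $(x',y')$, because $Q$ is reflexive. Both $xy'$ and
$(x+a)y'$ are then zero edges, and~\eqref{eq:shift} gives $a=0$. Thus
$k\geq3$. Next, in the sequence of darts
\[
(x_0,x_1),\ (x_2,x_1),\ (x_2,x_3),\ \dots,\ (x_{n-2},x_{n-1}),\
(x_0-c,x_{n-1}),\ (x_0-c,x_1+c)
\]
consecutive terms agree in a coordinate. This is a walk in $Q$ from
$(x_0,x_1)$ to $(x_0,x_1)-c$, so $k<\infty$.
\end{claimpf}

Take $t$ and $Q^*$ from Lemma~\ref{lem:halfturn}. By
Theorem~\ref{thm:HN}, \Hom{Q^*} is NP-complete, so the next claim finishes
the proof.

\begin{claim}
From a graph $F$ one can construct in polynomial time an $A$-weighted
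graph $G$ such that $F\to Q^*$ if and only if $G\to S$.
\end{claim}

\begin{claimpf}
A \emph{rung} $r$ consists of two vertices $r^1,r^2$ joined by a zero
edge. Start with disjoint rungs, one for each vertex of $F$ and named
after it. For each \emph{ordered} pair $(p,q)$ of adjacent vertices of
$F$, add a \emph{ladder} as in Figure~\ref{fig:ladder}: put $r_0=p$ and
$r_{k-1}=q$, take new rungs $r_1,\dots,r_{k-2}$, and add the edges
\[
r_i^1r_{i+1}^2\quad\text{and}\quad r_{i+1}^1r_i^2\qquad(0\le i\le k-2).
\]
Give $r_0^1r_1^2$ weight $-t$, give $r_1^1r_0^2$ weight $t$, and give the
others weight $0$. As $k\geq3$, each of these edges has an end in a new
rung, so the resulting graph $G$ is simple.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.3cm,y=1.5cm]
  \foreach \i in {0,1,2,3} {
    \draw[very thick] (\i,0) -- (\i,1);
    \fill (\i,0) circle (2pt);
    \fill (\i,1) circle (2pt);
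  }
  \draw[dashed] (0,1) -- node[pos=0.25,above] {$-t$} (1,0);
  \draw[dashed] (1,1) -- node[pos=0.25,above] {$t$} (0,0);
  \draw (1,1) -- (2,0) -- (3,1);
  \draw (1,0) -- (2,1) -- (3,0);
  \node[above] at (0,1) {$p^1$};   \node[below] at (0,0) {$p^2$};
  \node[above] at (1,1) {$r_1^1$}; \node[below] at (1,0) {$r_1^2$};
  \node[above] at (2,1) {$r_2^1$}; \node[below] at (2,0) {$r_2^2$};
  \node[above] at (3,1) {$q^1$};   \node[below] at (3,0) {$q^2$};
\end{tikzpicture}
\caption{The ladder of $(p,q)$ for $k=4$. Solid edges are zero edges.}
\label{fig:ladder}
\end{figure}

Mapping the rungs homomorphically to $S$ amounts to choosing a dart
$\varphi(r)$ for each rung $r$. For $i\geq1$, the two edges between $r_i$
and $r_{i+1}$ are preserved exactly when $\varphi(r_i)$ and
$\varphi(r_{i+1})$ are adjacent in $Q$. For $i=0$, write
$\varphi(r_0)=(x,y)$ and $\varphi(r_1)=(x',y')$. The requirement is that
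$xy'$ and $x'y$ be edges of weights $-t$ and $t$, respectively.
By~\eqref{eq:shift}, this says that $(x+t)y'$ and $x'(y-t)$ are zero
edges, that is, that $\varphi(r_0)+t$ is adjacent to $\varphi(r_1)$.
Hence the ladder of $(p,q)$ is preserved exactly when
\[
\varphi(p)+t,\ \varphi(r_1),\ \dots,\ \varphi(r_{k-2}),\ \varphi(q)
\]
is a walk in $Q$. Since $Q$ is reflexive, the inner darts can be chosen in
this way if and only if $\dist(\varphi(p)+t,\varphi(q))\le k-1$. Every
edge of $F$ has a ladder in each direction, and different ladders share no
inner rung. So a choice of darts on $V(F)$ extends to a homomorphism
$G\to S$ if and only if it is a homomorphism $F\to Q^*$.
\end{claimpf}

Both cases are therefore NP-complete.
\end{proof}

A small example shows why we use darts. Let $A=\mathbb{Z}_3$ and let $H$
be a $4$-cycle with weights $0,0,0,1$. The zero edges of $S$ form a
$12$-cycle, and $Q$ consists of two reflexive $12$-cycles, each rotated
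four steps by a generator of $A$. Here $k=4$, and $Q^*$ joins the darts at
distance $5$ or $6$, which creates the odd cycle $0,5,10,3,8,1,6$. Had we
used the vertices of $S$, calling two adjacent when zero edges join them to
a common vertex, we would have found hexagons and $k=2$. The construction
would then give only a perfect matching.

\section{From colours to weights}\label{sec:group}

Let $\Gamma$ be any $m$-switching group, $N$ its commutator subgroup, and
$\Gamma_1$ the stabilizer of colour $1$. The subgroup $N\Gamma_1$ contains
$N$, so it is normal and the quotient $A=\Gamma/N\Gamma_1$ is Abelian.
Write $\bar\pi$ for the image of $\pi\in\Gamma$ in $A$. By transitivity,
every colour has the form $i=\pi(1)$, and we define its \emph{weight} to
be $[i]=\bar\pi$. This does not depend on the choice of $\pi$, which is
unique up to right multiplication by $\Gamma_1$. Every element of $A$ is
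the weight of a colour, $[1]=0$, and
\begin{list}{(\roman{enumi})}{\usecounter{enumi}}
\setlength{\itemsep}{0pt}
\item $[\pi(i)]=\bar\pi+[i]$ for every $\pi\in\Gamma$ and every colour $i$;
\item if $[i]=[j]$, then $j=\nu(i)$ for some $\nu\in N$.
\end{list}
Property~(i) is immediate. For~(ii), write $i=\pi(1)$ and $j=\rho(1)$.
Then $\rho\in\pi N\Gamma_1=N\pi\Gamma_1$, and we evaluate at $1$.

We now regard each $m$-edge-coloured graph as an $A$-weighted graph as
well, an edge of colour $i$ having weight $[i]$.

\begin{lemma}\label{lem:weights}
For $m$-edge-coloured graphs $G$ and $H$, we have $G\to_\Gamma H$ if and
only if $G\to_A H$.
\end{lemma}

\begin{proof}
By~(i), the switch $(v,\pi)$ adds $\bar\pi$ to the weight of each edge at
$v$. So if $f$ is a homomorphism to $H$ after some switches on $G$,
then~\eqref{eq:hom} holds with $-s(v)$ equal to the sum of the elements
$\bar\pi$ used at $v$.

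Conversely, suppose that $f$ and $s$ satisfy~\eqref{eq:hom}. At each
vertex $v$, switch by some $\pi$ with $\bar\pi=-s(v)$. Each edge $uv$ now
has the same weight as $f(u)f(v)$, so by~(ii) a product of commutators
takes its colour to the colour of $f(u)f(v)$. The switches
\[
(u,\rho^{-1}),\ (v,\pi^{-1}),\ (u,\rho),\ (v,\pi)
\]
apply the commutator $\pi\rho\pi^{-1}\rho^{-1}$ to the colour of $uv$.
They cancel on every other edge, since such an edge contains at most one
of $u$ and $v$. We may therefore correct the edges one at a time, after
which $f$ preserves colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every weight is the weight of a colour, so by Lemma~\ref{lem:weights} the
problem \GHom{H} and the problem of Theorem~\ref{thm:abelian} reduce to
each other by relabelling edges. The lemma also shows that $\to_\Gamma$ is
transitive, and that $H\to_A K_2^0$ if and only if $H\to_\Gamma K_2^1$.

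A single edge can be switched to any colour. Thus, if $H$ is
$\Gamma$-homomorphically equivalent to $K_1$ or to some $K_2^i$, then
$H\to_\Gamma K_2^1$. Conversely, if $H\to_\Gamma K_2^1$, then $H$ is
equivalent to $K_1$ when it has no edges and to $K_2^1$ when it has an
edge. The two theorems therefore divide the targets in the same way, and
the result follows from Theorem~\ref{thm:abelian}.
\end{proof}

\section{Conclusion}

For every transitive group, each NP-complete case of \GHom{H} is reached
from an undirected problem of Hell and Ne\v{s}et\v{r}il by one explicit
reduction of linear size. Either all edges of the input receive the same
colour, or each edge is replaced by two ladders. The inequality $k\geq3$
relies on each edge of $H$ having a single weight. Targets with parallel
edges lie outside Theorem~\ref{thm:main}, and an extension of the method
to them would have to deal with smaller values of $k$.

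\begin{thebibliography}{99}

\bibitem{BKN}
L.~Barto, M.~Kozik and T.~Niven.
The CSP dichotomy holds for digraphs with no sources and no sinks (a
positive answer to a conjecture of Bang-Jensen and Hell).
\emph{SIAM J. Comput.} 38 (2009), 1782--1802.

\bibitem{BFHN}
R.~C. Brewster, F.~Foucaud, P.~Hell and R.~Naserasr.
The complexity of signed graph and edge-coloured graph homomorphisms.
\emph{Discrete Math.} 340 (2017), 223--235.

\bibitem{BG}
R.~C. Brewster and T.~Graves.
Edge-switching homomorphisms of edge-coloured graphs.
\emph{Discrete Math.} 309 (2009), 5540--5546.

\bibitem{BKM2}
R.~C. Brewster, A.~Kidner and G.~MacGillivray.
The 2-colouring problem for $(m,n)$-mixed graphs with switching is
polynomial.
\emph{Discrete Math. Theor. Comput. Sci.} 24:2 (2022), \#5.

\bibitem{BKM}
R.~C. Brewster, A.~Kidner and G.~MacGillivray.
A dichotomy theorem for $\Gamma$-switchable $H$-colouring on
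$m$-edge-coloured graphs. arXiv:2306.05962, 2023.

\bibitem{DMT}
C.~Duffy, G.~MacGillivray and B.~Tremblay.
Switching $m$-edge-coloured graphs using non-Abelian groups.
arXiv:2207.12528, 2022.

\bibitem{HN}
P.~Hell and J.~Ne\v{s}et\v{r}il.
On the complexity of $H$-coloring.
\emph{J. Combin. Theory Ser. B} 48 (1990), 92--110.

\bibitem{KM}
W.~F. Klostermeyer and G.~MacGillivray.
Homomorphisms and oriented colorings of equivalence classes of oriented
graphs. \emph{Discrete Math.} 274 (2004), 161--172.

\bibitem{LMW}
E.~Leclerc, G.~MacGillivray and J.~M. Warren.
Switching $(m,n)$-mixed graphs with respect to Abelian groups.
arXiv:2110.01576, 2021.

\bibitem{MO}
S.~Meyer and J.~Opr\v{s}al.
A topological proof of the Hell--Ne\v{s}et\v{r}il dichotomy.
arXiv:2409.12627, 2024.

\bibitem{Ol}
M.~Ol\v{s}\'ak.
Loop conditions with strongly connected graphs.
arXiv:1810.03177, 2018.

\end{thebibliography}

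\end{document}
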